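\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\emph{#1}}\ }

\title{Metrics of infinite Ricci index on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(g)$ denote the Ricci index of a Riemannian metric $g$, that is, the number of terms of
\[
g,\quad \Ric g,\quad \Ric\Ric g,\quad\ldots
\]
obtained before positivity is lost. Rubinstein [Adv.\ Math., 2008] asked which metrics have infinite Ricci index, and how the index is related asymptotically to the time parameter of the Ricci flow. We answer both questions on $S^2$. Up to homothety, the metrics of infinite index form one family $(G_a)_{a\ge0}$, with $G_0$ round and $\Ric G_a=G_{2a}$. For $a>0$ they are smooth but not real-analytic. Along every non-round normalized Ricci flow the index grows linearly, and we determine it up to a bounded error. We also construct non-Einstein K\"ahler metrics of infinite index on $\mathbb{CP}^n$ and on its blow-up at a point. The proofs combine a doubling estimate, a symmetry theorem, and the method of shrinking complex domains used by Liu and Mao for infinite log-concavity.
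\end{abstract}

\tableofcontents

\section{Introduction}

Let $g$ be a smooth Riemannian metric on a closed manifold. If $\Ric g$ is positive definite, then it is again a metric and has a Ricci tensor of its own. The \emph{Ricci index} of $g$ is
\[
r(g)=\sup\{k\ge1:\ \Ric^{k-1}g\ \text{is a Riemannian metric}\}.
\]
When $r(g)=\infty$, the sequence $(\Ric^m g)_{m\ge0}$ is called an \emph{ancient Ricci iteration}. Einstein metrics with positive Einstein constant are the obvious examples.

Nadel~\cite{Nad95} asked about the periodic orbits of $\Ric$ on K\"ahler metrics. Rubinstein~\cite{Rub08} proved that they consist of K\"ahler--Einstein metrics, and he introduced the inverse iteration as a discretization of the Ricci flow; see also Keller~\cite{Kel09}. Darvas and Rubinstein~\cite{DR19} proved that the inverse iteration converges modulo automorphisms whenever a K\"ahler--Einstein metric exists. The operator $\Ric$ itself loses two derivatives at each step, and much less is known about its iterates. In~\cite[Section~10.7]{Rub08}, Rubinstein defined the Ricci index and asked, among other things, the following two questions.
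\begin{itemize}
\item[(Q1)] Which K\"ahler metrics have infinite Ricci index?
\item[(Q2)] How is the Ricci index related asymptotically to the time parameter of the Ricci flow?
\end{itemize}

Pulemotov and Rubinstein~\cite[Question~2.3]{PR19} restated the problem, asking also how the metrics of infinite index are related to the Ricci flow. They solved it for invariant metrics on compact homogeneous spaces with two inequivalent isotropy summands. Buttsworth, Pulemotov, Rubinstein and Ziller~\cite{BPRZ21} studied homogeneous metrics on spheres and projective spaces. These problems are finite-dimensional, and the ancient iterations found there accompany ancient flows. As pointed out in~\cite{PR19}, a characterization in the K\"ahler setting was missing. To our knowledge, both questions have been open even for $S^2=\mathbb{CP}^1$.

For the Ricci flow on $S^2$, the counterpart of (Q1) was settled by Daskalopoulos, Hamilton and Sesum~\cite{DHS12}: every ancient solution is a shrinking round sphere or a King--Rosenau solution. Our first theorem answers (Q1) on $S^2$, with no symmetry assumption. We call a metric on a surface \emph{real-analytic} if it is real-analytic in isothermal coordinates.

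\begin{theorem}\label{thm:main}
There are pairwise non-isometric smooth metrics $G_a$, $a\ge0$, of area $4\pi$ on $S^2$ with the following properties.
\begin{itemize}
\item[\rm(i)] A metric on $S^2$ has infinite Ricci index if and only if it is homothetic to some $G_a$.
\item[\rm(ii)] $G_0$ is round and $\Ric G_a=G_{2a}$. Each $G_a$ is invariant under the rotations about an axis and the reflection in the equator.
\item[\rm(iii)] If $a>0$, then $G_a$ is not real-analytic, and no smooth Ricci flow reaches $G_a$ at a positive time.
\end{itemize}
\end{theorem}

Thus the round metrics are the only ones that are ancient for both the iteration and the flow.

For (Q2), consider the normalized Ricci flow
\begin{equation}\label{eq:flow}
\partial_t g=g-\Ric g,\qquad t\ge0,
\end{equation}
on metrics of area $4\pi$ on $S^2$. By the theorems of Hamilton~\cite{Ham88} and Chow~\cite{Cho91}, $g(t)$ converges exponentially fast in every $C^j$ norm to a round metric $g_\infty$. Put $\Lambda_\ell=\ell(\ell+1)/2$.

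\begin{theorem}\label{thm:flow}
Let $g(t)$ be a solution of~\eqref{eq:flow} with $g(0)$ not round. There are an integer $k\ge2$ and a nonzero spherical harmonic $Y$ of degree $k$ for $g_\infty$ such that
$g(t)=\bigl(1+e^{-(\Lambda_k-1)t}(Y+o(1))\bigr)g_\infty$. As $t\to\infty$,
\[
r(g(t))=
\begin{cases}
\dfrac{4t}{\log10}+O(1),&k=2,\\[2ex]
\dfrac{(\Lambda_k-1)t}{\log\Lambda_k}+O(1),&k\ge3.
\end{cases}
\]
\end{theorem}

For $k=2$, linearization would predict the larger value $2t/\log3$. The difference arises because $Y^2$ contains a harmonic of degree four, which overtakes $Y$ under iteration.

A closed connected surface with $r(g)\ge2$ is covered by $S^2$, so these theorems settle the problem in real dimension two. In higher dimensions we do not obtain a classification, but we prove that non-Einstein examples persist.

\begin{theorem}\label{thm:high}
For every $n\ge2$, both $\mathbb{CP}^n$ and its blow-up at a point carry a K\"ahler metric of infinite Ricci index none of whose iterates is Einstein.
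\end{theorem}

Our approach comes from infinite log-concavity. On a cylinder,
\[
\Ric\bigl(A(x)(dx^2+d\theta^2)\bigr)=\frac{A'^2-AA''}{2A^2}\,(dx^2+d\theta^2),
\]
and $-(\log A)''$ is the continuous form of the logarithmic ratio $\log\bigl(A_n^2/(A_{n-1}A_{n+1})\bigr)$. Liu and Mao~\cite{LM26} used these ratios to prove that the Taylor coefficients of the Riemann xi-function are infinitely log-concave. They extend the first ratio holomorphically and pay for each iteration by a Cauchy estimate on a smaller disk. After division by $2^m$, the $m$th ratio then moves by summable amounts for logarithmically many steps, and a separate global argument handles the remaining steps.

We prove Theorem~\ref{thm:flow} by this plan, with complex neighborhoods of the sphere in place of disks and with Theorem~\ref{thm:main} as the global argument. Division by $2^m$ also produces the parameter $a$ in Theorem~\ref{thm:main}. That theorem needs two further ingredients which have no counterpart in~\cite{LM26}, namely a contraction estimate and a symmetry argument.

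Section~\ref{sec:pre} contains compactness properties of the inverse Ricci operator. In Section~\ref{sec:rot}, we classify the rotationally symmetric metrics of infinite index and build the higher-dimensional examples. In Section~\ref{sec:sym}, we show that infinite index on $S^2$ forces rotational symmetry. In Section~\ref{sec:flow}, we estimate the iterates of a metric lying on a Ricci flow. The three theorems are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

In this section, we extend the inverse of $\Ric$ to measures and show that a non-round ancient iteration degenerates. The letters $C,c$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

Let $g_\circ$ be the metric of the unit sphere in $\mathbb R^3$, and let $\sigma$ be its area measure divided by $4\pi$. A \emph{normalized metric} is a smooth metric $e^ug_\circ$ of area $4\pi$. We identify it with the probability measure $e^u\sigma$. Every metric on $S^2$ is homothetic to a normalized one, and homotheties preserve the index. We have
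\begin{equation}\label{eq:ric}
\Ric(e^ug_\circ)=\bigl(1-\tfrac12\Delta u\bigr)g_\circ,
\end{equation}
which is again normalized whenever it is positive.

For a probability measure $\nu$ on $S^2$, put
\[
U_\nu(p)=\int\log\frac2{|p-q|}\,d\nu(q)\ge0.
\]
Call $\nu$ \emph{stable} if all its atoms have mass less than $1/2$, and in that case define
\[
T\nu=\frac{e^{4U_\nu}\sigma}{\int e^{4U_\nu}\,d\sigma}.
\]
The denominator is finite by Lemma~\ref{lem:conv}(i) below, applied to a constant sequence. For smooth $\nu$ we have $-2\Delta U_\nu=d\nu/d\sigma-1$. Hence, for normalized metrics, $\Ric\mu=\nu$ is equivalent to $\mu=T\nu$. In particular, on normalized metrics $\Ric$ is injective and $T$ commutes with conformal maps. An \emph{ancient sequence} is a sequence of normalized metrics with $\mu_m=T\mu_{m+1}$ for all $m\ge0$.

The first lemma rests on the use of Jensen's inequality by Brezis and Merle~\cite{BM91}.

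\begin{lemma}\label{lem:conv}
Let $\nu_n\to\nu$ weakly, let $\Sigma=\{p:\nu(\{p\})\ge1/2\}$, and let $Z$ be a compact set disjoint from $\Sigma$.
\begin{itemize}
\item[\rm(i)] $e^{4U_{\nu_n}}\to e^{4U_\nu}$ in $L^s(Z)$ for some $s>1$.
\item[\rm(ii)] If the $\nu_n$ and $\nu$ are stable, then $T\nu_n\to T\nu$ in $L^s(\sigma)$ for some $s>1$.
\item[\rm(iii)] If the $\nu_n$ are stable and $\nu$ is not, then $(T\nu_n)(Z)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $q\mapsto\log|\cdot-q|$ is continuous into $L^2(\sigma)$, so $U_{\nu_n}\to U_\nu$ in $L^2(\sigma)$. For $p\in Z$, choose a closed cap $\Omega$ centered at $p$ and $b<1/2$ such that $\nu_n(\Omega)\le b$ for large $n$. On the concentric cap of half the radius, the mass outside $\Omega$ contributes at most $C$ to $U_{\nu_n}$. By Jensen's inequality, $e^{4sU_{\nu_n}}$ is bounded there by a constant times an average of the functions $(2/|\cdot-q|)^{4sb}$, $q\in\Omega$. These have bounded integrals when $sb<1/2$.

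Covering $Z$ by finitely many caps gives a bound in some $L^s(Z)$ with $s>1$. Together with convergence in measure, this proves (i) with a smaller exponent. Taking $Z=S^2$ gives (ii).

If $q\in\Sigma$, then $e^{4U_\nu}\ge4|\cdot-q|^{-2}$. Fatou's lemma gives $\int e^{4U_{\nu_n}}d\sigma\to\infty$, and (iii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:closed}
\begin{itemize}
\item[\rm(i)] Stable measures satisfying $\mu_m=T\mu_{m+1}$ for all $m\ge0$ form an ancient sequence.
\item[\rm(ii)] If normalized metrics $\mu^n$ converge weakly to a stable measure $\mu$ and $r(\mu^n)\to\infty$, then $\mu$ is a normalized metric and $r(\mu)=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), each $\mu_m$ has a density in some $L^s$ with $s>1$. Hence each $U_{\mu_m}$ is H\"older continuous, and so each $\mu_m$ has a positive H\"older density. By the Schauder estimates, every repetition of this argument gains two derivatives for all $m$.

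In (ii), pass to a subsequence along which $\Ric^m\mu^n$ converges weakly to some $\mu_m$ for every $m$. Suppose that $\mu_m$ is stable. If $\mu_{m+1}$ were not stable, then $\mu_m$ would be supported on at most two points by Lemma~\ref{lem:conv}(iii), which is impossible. Thus all $\mu_m$ are stable. Lemma~\ref{lem:conv}(ii) gives $\mu_m=T\mu_{m+1}$, and (i) applies.
\end{proof}

\begin{lemma}\label{lem:escape}
Let $(\mu_m)$ be an ancient sequence. Suppose that there are $m_n\to\infty$ and M\"obius maps $\gamma_n$ such that $(\gamma_n)_*\mu_{m_n}$ converges weakly to a stable measure $\nu$. Then $\mu_0$ is round.
\end{lemma}

\begin{proof}
Put
\[
E(\mu)=\int\log\frac{d\mu}{d\sigma}\,d\mu-2\int U_\mu\,d\mu+2\int U_\sigma\,d\sigma.
\]
This functional is M\"obius invariant. The logarithmic Hardy--Littlewood--Sobolev inequality~\cite{Bec93,CL92} states that $E\ge0$, with equality exactly at the round metrics.

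We use the monotonicity of $E$ along the iteration, which goes back to~\cite{Rub08}. Since $\log(d\mu_m/d\sigma)-4U_{\mu_{m+1}}$ is constant,
\[
E(\mu_{m+1})-E(\mu_m)=\int\log\frac{d\mu_{m+1}}{d\mu_m}\,d\mu_{m+1}
+2\int(U_{\mu_{m+1}}-U_{\mu_m})\,d(\mu_{m+1}-\mu_m).
\]
The second term is a positive multiple of a Dirichlet integral. By Pinsker's inequality, the first is at least $\frac12\|\mu_{m+1}-\mu_m\|_{L^1}^2$.

By Lemma~\ref{lem:conv}(ii), $(\gamma_n)_*\mu_{m_n-1}\to T\nu$ and $(\gamma_n)_*\mu_{m_n-2}\to T^2\nu$ in some $L^s$ with $s>1$. As $E$ is continuous in $L^s$, the nondecreasing sequence $E(\mu_m)$ tends to $E(T\nu)<\infty$. Its increments tend to zero, so $T\nu=T^2\nu$. By Lemma~\ref{lem:closed}(i), $T\nu$ is a smooth metric of curvature one. Hence $E(\mu_0)\le E(T\nu)=0$, and $\mu_0$ is round.
\end{proof}

\section{The case of rotationally symmetric metrics}\label{sec:rot}

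In this section, we show that a rotationally symmetric ancient sequence is determined by one number. Write a rotationally symmetric normalized metric as $e^{u(x)}(dx^2+d\theta^2)$ on $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$. Then $\int e^u\,dx=2$ and $u'(\pm\infty)=\mp2$. Define its \emph{profile} $\Theta$ on $(-1,1)$ by
\[
s(x)=-1+\int_{-\infty}^xe^u,\qquad \Theta(s(x))=e^{u(x)}.
\]
The profile determines the metric up to a translation in $x$. We have $\Theta'(s)=u'(x)$, so $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp2$. The Gauss curvature is $-\Theta''/2$.

The operator $T$ acts on profiles, preserves evenness, and takes concave values. Suppose that $\Theta=T\Psi$. The metric with profile $\Psi$ has conformal factor $-u''/2$, so its $s$-coordinate is $-u'/2$. Therefore
\begin{equation}\label{eq:profile}
\Psi(-u'/2)=-u''/2,\qquad\text{that is,}\qquad \Psi(-\Theta'/2)=-\Theta\Theta''/2.
\end{equation}

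\subsection{Estimates of the profiles}

For positive functions on $(-1,1)$, we use the Thompson distance
\[
D(\Theta_1,\Theta_2)=\sup|\log(\Theta_1/\Theta_2)|,
\]
and we put $\beta(\Theta)=-\log\Theta(0)$. A concave profile $\Psi$ satisfies
\begin{equation}\label{eq:concave}
\Psi(0)\le2,\qquad (1-|y|)\Psi(0)\le\Psi(y)\le2\Psi(0).
\end{equation}

\begin{lemma}\label{lem:contract}
If $\Psi_1,\Psi_2$ are concave profiles, then $D(T\Psi_1,T\Psi_2)\le\frac23D(\Psi_1,\Psi_2)$. If both are even, then $\frac23$ can be replaced by $\frac12$.
\end{lemma}

\begin{proof}
Let $\Theta_i=T\Psi_i$ and $L=\exp D(\Theta_1,\Theta_2)$. We may assume that $L=\sup\Theta_1/\Theta_2>1$. This quotient tends to $1$ at both endpoints, so the supremum is attained at an interior point. At that point,
\[
\Theta_1=L\Theta_2,\qquad\Theta_1'=L\Theta_2',\qquad\Theta_1''\le L\Theta_2''.
\]
Let $y$ be the value of $-\Theta_2'/2$ there. Then $|Ly|<1$, and \eqref{eq:profile} and concavity give
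\[
\Psi_1(Ly)\ge L^2\Psi_2(y)\ge L\Psi_2(Ly)+L(L-1)\Psi_2(0).
\]
By~\eqref{eq:concave}, $\Psi_1(Ly)/\Psi_2(Ly)\ge L(L+1)/2\ge L^{3/2}$. If $\Psi_2$ is even, then $\Psi_2(0)\ge\Psi_2(Ly)$, and the lower bound becomes $L^2$.
\end{proof}

The next lemma shows that $\Psi(0)$ determines $T\Psi$ up to a bounded factor. For $b\in\mathbb R$, put
\[
W_b(s)=\delta\min\bigl\{1,\ e^{-b}\sqrt{\log(e/\delta)}\bigr\},\qquad\delta=1-|s|.
\]
Note that $D(W_b,W_{b'})\le|b-b'|$.

\begin{lemma}\label{lem:shape}
There is an absolute constant $C$ such that every concave profile $\Psi$ satisfies
\[
D\bigl(T\Psi,W_{\beta(\Psi)/2}\bigr)\le C,\qquad|\beta(\Psi)-2\beta(T\Psi)|\le C.
\]
\end{lemma}

\begin{proof}
Let $h=\Psi(0)\le2$, and let $u$ and $s$ belong to $\Theta=T\Psi$. Translate $x$ so that $u'(0)=0$, and put $\phi=u(0)-u$. We work on $x\ge0$; the other half-line is treated in the same way.

\step{Estimate of $\phi$.}
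By~\eqref{eq:profile}, $\phi''/2=\Psi(\phi'/2)$. Hence \eqref{eq:concave} gives $0\le\phi''\le4h$ and
\[
1-e^{-hx}\le\phi'(x)/2\le\min\{1,2hx\}.
\]
Thus $\phi'\asymp\min\{1,hx\}$ and $\phi\asymp\min\{x,hx^2\}$. Setting $q=\phi'+\sqrt h$, we obtain
\begin{equation}\label{eq:q}
q\asymp\min\bigl\{1,\sqrt{h(1+\phi)}\bigr\}.
\end{equation}

\step{Estimate of the tail.}
We claim that
\begin{equation}\label{eq:tail}
\frac{1-s(x)}{e^{u(x)}}=\int_0^\infty e^{\phi(x)-\phi(x+y)}\,dy\asymp\frac1{q(x)}.
\end{equation}
The lower bound holds because $\phi(x+y)-\phi(x)\le\phi'(x)y+2hy^2\le3$ for $0\le y\le1/q(x)$. By convexity, $\phi(x+y)-\phi(x)\ge\max\{\phi'(x)y,\phi(y)\}$. So the integral is at most $\min\{1/\phi'(x),C/\sqrt h\}$, which gives the upper bound.

At $x=0$, \eqref{eq:tail} and its counterpart on the left give $1\pm s(0)\asymp e^{u(0)}/\sqrt h$. The two quantities $1\pm s(0)$ add up to $2$, so $e^{u(0)}\asymp\sqrt h$ and $1\pm s(0)\asymp1$. For $x\ge0$ it follows that
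\[
\delta\asymp1-s\asymp e^{-\phi}\sqrt h/q.
\]
Since $1\le q/\sqrt h\le C\sqrt{1+\phi}$ and $\delta\le1$, we get $\log(e/\delta)\asymp1+\phi$. Now \eqref{eq:q} and \eqref{eq:tail} yield
\[
\Theta(s)\asymp\delta q\asymp\delta\min\bigl\{1,\sqrt{h\log(e/\delta)}\bigr\}.
\]
This is the first assertion. Taking $s=0$ gives $\Theta(0)\asymp\sqrt h$, which is the second.
\end{proof}

\subsection{The family $G_a$}

Let $(\Theta_m)$ be profiles with $\Theta_m=T\Theta_{m+1}$ for all $m\ge0$. They are all concave. By Lemma~\ref{lem:shape}, the numbers $2^{-m}\beta(\Theta_m)$ have increments $O(2^{-m})$. Hence they converge to a number $a$, which we call the \emph{rate} of the sequence, and
\begin{equation}\label{eq:rate}
|\beta(\Theta_m)-2^ma|\le C,\qquad D(\Theta_m,W_{2^ma})\le C.
\end{equation}
We have $a\ge0$ because $\beta(\Theta_m)\ge-\log2$.

\begin{proposition}\label{prop:rot}
There are even profiles $\Phi_a$, $a\ge0$, such that $T\Phi_{2a}=\Phi_a$ and $(\Phi_{2^ma})_{m\ge0}$ is the only sequence of rate $a$. The profile $\Phi_0$ is that of the round metric.
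\end{proposition}

\begin{proof}
Two sequences of the same rate satisfy $D(\Theta_m,\widetilde\Theta_m)\le2C$ for all $m$, by~\eqref{eq:rate}. Lemma~\ref{lem:contract} improves this to $2C(2/3)^j$ for every $j$, so the sequences coincide. The constant round sequence has rate zero.

Now let $a>0$. The King--Rosenau metrics are given by $e^u=c_\tau/(\cosh2x+\tau)$, where $\tau\ge1$ and $c_\tau$ normalizes the area. They are smooth on $S^2$, and their profiles are even and concave. The value $e^{u(0)}$ equals $1$ for $\tau=1$ and tends to zero as $\tau\to\infty$. So for each $b\ge0$ we can choose one of these profiles, $\Psi_b$, with $\beta(\Psi_b)=b$.

By Lemma~\ref{lem:shape}, both $T\Psi_{2b}$ and $T^2\Psi_{4b}$ lie within an absolute distance of $W_b$. The even case of Lemma~\ref{lem:contract} gives
\[
D\bigl(T^n\Psi_{2^na},\,T^{n+1}\Psi_{2^{n+1}a}\bigr)\le C2^{-n}\qquad(n\ge1).
\]
Hence $T^n\Psi_{2^na}$ converges in $D$ to a positive, even, continuous function $\Phi_a$, and $D(\Phi_a,W_a)\le C$.

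To an even function $\Theta$ associate the image of $ds\,d\theta/4\pi$ under $x=\int_0^s1/\Theta$. For a profile, this measure is the corresponding metric, centered at $x=0$. The measures associated with $T^n\Psi_{2^na}$ have index at least $n$ and converge weakly to the one associated with $\Phi_a$, which has no atoms. By Lemma~\ref{lem:closed}(ii), $\Phi_a$ is the profile of a smooth metric. Lemma~\ref{lem:conv}(ii) gives $T\Phi_{2a}=\Phi_a$. Finally, $\beta(\Phi_{2^ma})=2^ma+O(1)$, so the rate is $a$.
\end{proof}

Let $G_a$ be the metric with profile $\Phi_a$ that is symmetric about $x=0$. Then $\Ric G_a=G_{2a}$.

\begin{proposition}\label{prop:nonanalytic}
If $a>0$, then $G_a$ is not real-analytic at the poles.
\end{proposition}

\begin{proof}
Let $u_m$ and $s_m$ belong to $G_{2^ma}$, and put $h_m=e^{u_m(0)}\asymp\exp(-2^ma)$. In the coordinate $\zeta=e^{-x-i\theta}$, this metric is $e^{\varphi_m}|d\zeta|^2$, where $\varphi_m=u_m+2x$ is smooth and radial. Write its Taylor series at the origin as
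\[
\log c_m+\sum_{n\ge1}p_{m,n}v^n,\qquad v=-|\zeta|^2.
\]
The equation $-\Delta\varphi_m=2e^{\varphi_{m+1}}$ gives the formal identity
\[
\sum_{n\ge1}2n^2p_{m,n}v^{n-1}=c_{m+1}\exp\Bigl(\sum_{n\ge1}p_{m+1,n}v^n\Bigr).
\]
By induction on $n$, all $p_{m,n}$ are positive. Moreover, $2p_{m,1}=c_{m+1}$, and $2n^2p_{m,n}\ge c_{m+1}p_{m+1,n-1}$ for $n\ge2$. Therefore
\begin{equation}\label{eq:taylor}
p_{0,n}\ge\frac{c_1c_2\cdots c_n}{2^n(n!)^2}.
\end{equation}

We have $u_m'=-2s_{m+1}$, and $s_{m+1}(x)\le\min\{1,h_{m+1}x\}$ for $x\ge0$. Hence
\[
\log c_m=\log h_m+2\int_0^\infty(1-s_{m+1})\,dx\ge\log h_m+\frac1{h_{m+1}}.
\]
The right side exceeds $2^m$ for large $m$. By~\eqref{eq:taylor}, $p_{0,n}^{1/n}\to\infty$, so the Taylor series of $\varphi_0$ has radius of convergence zero.
\end{proof}

\subsection{Higher dimensions}

Let $n\ge2$. Put $\alpha=0$ for $\mathbb{CP}^n$ and $\alpha=n-1$ for its blow-up at the origin of $\mathbb C^n$. On $\mathbb C^n\setminus\{0\}$, let $x=\log|z|^2$. A smooth function $y(x)$ with $y>0$ and $y'>0$ defines a K\"ahler form $\omega_y=i\partial\bar\partial\psi(x)$, where $\psi'=y$. Its Ricci form is $\omega_{\hat y}$, where
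\[
\hat y=n-\bigl(\log(y^{n-1}y')\bigr)'.
\]
By Calabi's criterion~\cite{Cal82}, $\omega_y$ extends to a smooth K\"ahler form on the compact manifold provided that
\begin{equation}\label{eq:calabi}
y=\alpha+e^xP(e^x)=n+1-e^{-x}\widetilde P(e^{-x}),
\end{equation}
with $P$ and $\widetilde P$ smooth and positive on $[0,\infty)$.

\begin{proposition}\label{prop:high}
There are functions $y_m$, $m\ge0$, satisfying $y_m'>0$ and~\eqref{eq:calabi}, such that $\hat y_m=y_{m+1}$ and $\max y_m^{n-1}y_m'\to0$.
\end{proposition}

\begin{proof}
Constants may depend on $n$. Write $y=\chi(F)$, where $F$ is a distribution function on $\mathbb R$ and
\[
\chi(p)=\bigl((1-p)\alpha^n+p(n+1)^n\bigr)^{1/n}.
\]
Then $F'$ is a constant multiple of $y^{n-1}y'$, and the relation $\hat y=\chi(\hat F)$ becomes
\begin{equation}\label{eq:S}
(\log F')'=n-\chi(\hat F).
\end{equation}
For any distribution function $\hat F$, the right side decreases from $n-\alpha>0$ to $-1$. So \eqref{eq:S} defines a distribution function $F=S\hat F$, with a positive log-concave density and exponential tails. Put $h(F)=\max F'$, and define $p_0\in(0,1)$ by $\chi(p_0)=n$.

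\step{Step 1: The doubling estimate.}
Suppose that $\hat F$ has a positive log-concave density. Let $\hat h=h(\hat F)$ and $\hat F(\hat x)=p_0$. The function $\hat F'\circ\hat F^{-1}$ is concave, so $\hat h\min\{\hat F,1-\hat F\}\le\hat F'\le\hat h$. Consequently,
\[
|\chi(\hat F(x))-n|\asymp|\hat F(x)-p_0|\asymp\min\{1,\hat h|x-\hat x|\}.
\]
Integrating~\eqref{eq:S} and then using $\int F'=1$, we obtain
\begin{equation}\label{eq:Sest}
\log\frac{F'(\hat x)}{F'(x)}\asymp\min\{|x-\hat x|,\hat h|x-\hat x|^2\},\qquad
h(F)=F'(\hat x)\asymp\min\{1,\hat h^{1/2}\}.
\end{equation}

\step{Step 2: Passage to the limit.}
Let $F_N^N$ be a Gaussian distribution function with $h(F_N^N)=\exp(-2^N)$, and put $F_m^N=S^{N-m}F_N^N$. Define $x_m^N$ by $F_m^N(x_m^N)=p_0$, and translate so that $x_0^N=0$. Downward induction with~\eqref{eq:Sest} gives $h(F_m^N)\asymp\exp(-2^m)$, uniformly in $m$ and $N$.

For fixed $m$, the first estimate in~\eqref{eq:Sest} bounds the tails of $F_m^N$ about $x_{m+1}^N$ uniformly in $N$. Hence $|x_{m+1}^N-x_m^N|$ is bounded in $N$, and $(F_m^N)_N$ is tight. A diagonal subsequence converges weakly to distribution functions $F_m$. By dominated convergence, $F_m=SF_{m+1}$ and $h(F_m)\asymp\exp(-2^m)$. Put $y_m=\chi(F_m)$.

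\step{Step 3: Smoothness.}
As $x\to-\infty$, $y_{m+1}-\alpha$ decays exponentially. By~\eqref{eq:S}, $F_m'=e^{(n-\alpha)x}H_m(e^x)$ with $H_m$ positive and continuous on $[0,\infty)$. Thus
\[
F_m=e^{(n-\alpha)x}\int_0^1\tau^{n-\alpha-1}H_m(\tau e^x)\,d\tau.
\]
For both values of $\alpha$, it follows that $y_m=\alpha+e^xP_m(e^x)$, where $P_m$ is positive and as smooth as $H_m$. Equation~\eqref{eq:S} now reads $(\log H_m)'=-P_{m+1}$. So $H_m$ has one more derivative than $H_{m+1}$, and all these functions are smooth. The same argument applies at $+\infty$, in the variable $e^{-x}$.
\end{proof}

\section{The case of arbitrary metrics on the sphere}\label{sec:sym}

In this section, $(\mu_m)$ is an ancient sequence with $\mu_0$ not round. We first find one cylindrical coordinate in which the metrics become uniformly thin, and then deduce rotational symmetry.

For a pair $P$ of distinct points, let $z=e^{x+i\theta}$ be a M\"obius coordinate sending them to $0$ and $\infty$. Put
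\[
Z_b=\{b\le x\le b+1\},\qquad\kappa_P(\mu)=\sup_{b\in\mathbb R}\mu(Z_b).
\]
We call $P$ \emph{admissible} for $\mu$ if
\[
\mu\{|z-z_0|\le|z_0|/10\}\le2/5\qquad\text{for all }z_0\in\mathbb C\setminus\{0\}.
\]
Neither notion depends on the scaling of $z$. Each of these disks lies in some $Z_b$, so $\kappa_P(\mu)\le2/5$ implies admissibility.

\begin{lemma}\label{lem:poles}
For every sufficiently large $m$, some pair $P_m$ is admissible for $\mu_m$.
\end{lemma}

\begin{proof}
By Hersch's lemma~\cite{Her70}, some M\"obius image of $\mu_m$ has center of mass zero in $\mathbb R^3$. Any weak limit of these images has center of mass zero and, by Lemma~\ref{lem:escape}, an atom of mass at least $1/2$. It is therefore of the form $\frac12(\delta_p+\delta_{-p})$. So for large $m$ there is a M\"obius coordinate in which
\begin{equation}\label{eq:caps}
\mu_m\{|z|\le1\}\ge2/5,\qquad\mu_m\{|z|\ge R\}\ge2/5
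\end{equation}
holds with $R=10$.

Fix such an $m$, and let $R^*$ be the supremum of the numbers $R$ for which \eqref{eq:caps} holds in some coordinate. Since $\mu_m$ has a bounded density, the spherical radii of the two caps are bounded below, and so $R^*<\infty$. Choose a coordinate satisfying~\eqref{eq:caps} with $R\ge\max\{10,R^*/2\}$.

Suppose that a disk $\{|z-z_0|\le|z_0|/10\}$ has mass greater than $2/5$. Then it meets one of the two caps. Replacing $z$ by $R/z$ if necessary, we obtain a disk $\{|z-z_1|\le|z_1|/9\}$ of mass greater than $2/5$ which meets $\{|z|\le1\}$. Hence $|z_1|\le9/8$. In the coordinate $8(z-z_1)$, condition~\eqref{eq:caps} holds with $8R-9>R^*$ in place of $R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:thin}
There is a pair $P$ such that $\kappa_P(\mu_m)\to0$.
\end{lemma}

\begin{proof}
We first claim that for every $\varepsilon>0$ there is $m(\varepsilon)$ such that, for all $m\ge m(\varepsilon)$ and all pairs $P$,
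\begin{equation}\label{eq:persist}
P\text{ is admissible for }\mu_{m+1}\quad\Longrightarrow\quad\kappa_P(\mu_m)\le\varepsilon.
\end{equation}
Suppose that this fails for indices $m_n\to\infty$. After applying M\"obius maps, we may assume that $z$ is the stereographic coordinate, that $\mu_{m_n}(Z_0)>\varepsilon$, and that $\mu_{m_n+1}\to\nu$ weakly. By admissibility, the atoms of $\nu$ in $Z_0$ have mass at most $2/5$. By Lemma~\ref{lem:escape}, $\nu$ is not stable. Lemma~\ref{lem:conv}(iii) then gives $\mu_{m_n}(Z_0)\to0$, a contradiction.

Put $m_0=m(2/5)$. Lemma~\ref{lem:poles} and downward induction with~\eqref{eq:persist} give
\[
\kappa_{P_m}(\mu_j)\le2/5\qquad(m_0\le j<m)
\]
for all large $m$. Along a subsequence, $P_m=(p_m,q_m)$ converges to $P=(p,q)$. Take an affine coordinate $\zeta$ in which $p$ and $q$ are finite. If $p=q$, then $(\zeta-p_m)/(\zeta-q_m)\to1$ away from $p$, and so $\kappa_{P_m}(\mu_{m_0})\to1$. Hence $p\ne q$.

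Since each $\mu_j$ is smooth, we may pass to the limit and get $\kappa_P(\mu_j)\le2/5$ for all $j\ge m_0$. Thus $P$ is admissible for all these measures, and \eqref{eq:persist} gives $\kappa_P(\mu_j)\to0$.
\end{proof}

\begin{proposition}\label{prop:sym}
In the coordinate given by Lemma~\ref{lem:thin}, every $\mu_m$ is rotationally symmetric.
\end{proposition}

\begin{proof}
Write the metrics as $e^{u_m}(dx^2+d\theta^2)$, so that $-\Delta u_m=2e^{u_{m+1}}$ on the flat cylinder. Let $\bar u_m(x)$ be the mean of $u_m$ in $\theta$, and put $v_m=u_m-\bar u_m$.

\step{Estimate of $e^{u_m}$.}
The function $\bar u_m$ is concave with limiting slopes $\pm2$, so $|\bar u_m'|\le2$. By Jensen's inequality,
\[
e^{\bar u_m(b)}\le e^2\int_b^{b+1}e^{\bar u_m}\,dx\le2e^2\kappa_P(\mu_m).
\]
Subtracting the circular means in the formula $\mu_m=T\mu_{m+1}$ gives
\begin{equation}\label{eq:green}
v_m(p)=4\int\Gamma(p-q)\,d\mu_{m+1}(q),\qquad\Gamma(x,\theta)=-\log\bigl|1-e^{-|x|+i\theta}\bigr|.
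\end{equation}
Here $\Gamma(p)\le C+\log^+(1/|p|)$, where $|p|$ is the distance from the origin of the cylinder, and $\Gamma$ decays exponentially in $|x|$.

For large $m$ and every $b$, the measure $\mu_{m+1}$ gives mass at most $1/8$ to $\{b-1\le x\le b+2\}$. The remaining mass contributes at most $C$ to $v_m$ on $Z_b$. By Jensen's inequality, $e^{2v_m}$ is bounded on $Z_b$ by $C$ times an average of the functions $\max\{1,|\cdot-q|^{-1}\}$. Thus $\|e^{v_m}\|_{L^2(Z_b)}\le C$, and
\[
\sup_b\|e^{u_m}\|_{L^2(Z_b)}\le C\kappa_P(\mu_m).
\]
Applying the Cauchy--Schwarz inequality to~\eqref{eq:green} on each unit segment of the cylinder, we get $\sup|v_m|\le C\kappa_P(\mu_{m+1})$. Consequently, $\varepsilon_m:=\sup e^{u_m}\to0$.

\step{Estimate of $\partial_\theta u_m$.}
The function $w_m=\partial_\theta u_m$ has mean zero on every circle, and it decays exponentially together with its derivatives. Wirtinger's inequality and integration by parts give, with $L^2$ norms,
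\[
\|w_m\|^2\le\|\nabla w_m\|^2=2\int e^{u_{m+1}}w_{m+1}w_m=-2\int e^{u_{m+1}}\partial_\theta w_m.
\]
The last two expressions yield, respectively,
\[
\|w_m\|\le2\varepsilon_{m+1}\|w_{m+1}\|,\qquad
\|w_m\|\le2\|e^{u_{m+1}}\|\le2\sqrt{4\pi\varepsilon_{m+1}}.
\]
By the second inequality the norms are bounded. Iterating the first then gives $w_m=0$ for every $m$.
\end{proof}

\section{The case of metrics on a Ricci flow}\label{sec:flow}

In this section, we follow the iterates of $g(t)$ until they have moved a definite distance from $g_\infty$. Fix a solution of~\eqref{eq:flow} with $g(0)$ not round, and identify $g_\infty$ with $g_\circ$. Put
\[
A=-\tfrac12\Delta,\qquad N(f)=f-\log(1+f),
\]
and write $g(t)=(1+f(t))g_\circ$ and $\Ric^mg(t)=(1+f_m)g_\circ$. By~\eqref{eq:ric},
\begin{equation}\label{eq:two}
\partial_tf=(1-A)f+AN(f),\qquad f_{m+1}=A\bigl(f_m-N(f_m)\bigr).
\end{equation}

Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$, on which $A$ acts by $\Lambda_\ell$. For a harmonic $Y$ of degree $\ell$, put $\|Y\|=\sqrt{2\ell+1}\,\|Y\|_{L^2(\sigma)}$. For a sequence of weights $w=(w_\ell)$, put
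\[
\|f\|_w=\sum_{\ell\ge0}w_\ell\|\Pi_\ell f\|.
\]
These are weighted versions of Eymard's Fourier algebra norm~\cite{Eym64}.

\begin{lemma}\label{lem:algebra}
Suppose that $1\le w_0\le w_1\le\cdots$ and $w_{\ell+\ell'}\le w_\ell w_{\ell'}$. Then $\sup|f|\le\|f\|_w$ and $\|f\tilde f\|_w\le\|f\|_w\|\tilde f\|_w$. If $\|f\|_w\le1/10$, then
\[
\|N(f)\|_w\le\|f\|_w^2,\qquad\|AN(f)\|_w\le3\|f\|_w\|Af\|_w.
\]
\end{lemma}

\begin{proof}
Fix $o\in S^2$. Let $v,e$ be vectors in the irreducible representation of $SO(3)$ of dimension $2\ell+1$, with $e$ fixed by the stabilizer of $o$. The formula $Y(Ro)=\langle v,Re\rangle$, $R\in SO(3)$, defines a harmonic of degree $\ell$, and every such harmonic arises in this way. Schur orthogonality gives $\|Y\|=|v||e|$, so $\sup|Y|\le\|Y\|$.

A product of two harmonics is $\langle v\otimes v',R(e\otimes e')\rangle$. Decompose the tensor product into irreducible summands, whose degrees are at most $\ell+\ell'$. The Cauchy--Schwarz inequality gives $\sum_j\|\Pi_j(YY')\|\le\|Y\|\|Y'\|$, and the product estimate follows.

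If $j\le\ell_1+\dots+\ell_n$, then $\Lambda_j\le n(\Lambda_{\ell_1}+\dots+\Lambda_{\ell_n})$. Hence $\|A(f^n)\|_w\le n^2\|f\|_w^{n-1}\|Af\|_w$. The last two estimates now follow from $N(f)=\sum_{n\ge2}(-f)^n/n$.
\end{proof}

\subsection{Estimate of the initial function $f(t)$}

\begin{lemma}\label{lem:mode}
There are $k\ge2$ and a nonzero harmonic $Y$ of degree $k$ such that $e^{\lambda t}f(t)\to Y$ in $C^\infty$, where $\lambda=\Lambda_k-1$. If $k=2$, then $e^{4t}\Pi_4f(t)\to\Pi_4(Y^2)\ne0$.
\end{lemma}

\begin{proof}
We first exclude superexponential decay by the classical Dirichlet quotient argument; compare~\cite{AN67}. The function $u=\log(1+f)$ satisfies
\[
\partial_tu+Au-u=(1-e^{-u})(1+Au)-u=Vu,
\]
where $\sup|V|$ decays exponentially. As long as $u\not\equiv0$, the quotient $Q=\langle Au,u\rangle/\|u\|_{L^2}^2$ satisfies
\[
Q'=\frac{-2\|(A-Q)u\|_{L^2}^2+2\langle(A-Q)u,Vu\rangle}{\|u\|_{L^2}^2}\le\frac12\sup|V|^2.
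\]
So $Q$ is bounded. Since $(\log\|u\|_{L^2})'\ge1-Q-\sup|V|$, we get $\|u\|_{L^2}\ge ce^{-Ct}$ for all $t$.

Let $\lambda$ be the supremum of the numbers $b$ with $\|f\|_{L^2}=O(e^{-bt})$. Then $0<\lambda<\infty$. Choose a noninteger $\lambda'\in(\lambda,2\lambda)$. All derivatives of $f$ are bounded, so interpolation gives $AN(f)=O(e^{-\lambda't})$ in every Sobolev norm. Duhamel's formula for~\eqref{eq:two} yields
\[
f(t)=\sum_{\Lambda_\ell-1<\lambda'}e^{-(\Lambda_\ell-1)t}Y_\ell+O(e^{-\lambda't})
\]
in every Sobolev norm, with harmonics $Y_\ell$ of degree $\ell$. By the definition of $\lambda$, some $Y_\ell$ is nonzero, and the first such index $k$ satisfies $\Lambda_k-1=\lambda>0$. Put $Y=Y_k$.

If $k=2$, then
\[
(\Pi_4f)'=-9\Pi_4f+5e^{-4t}\bigl(\Pi_4(Y^2)+o(1)\bigr),
\]
which gives the stated limit. Regard $Y$ as a harmonic quadratic form on $\mathbb R^3$. If $\Pi_4(Y^2)=0$, then the irreducible polynomial $x_1^2+x_2^2+x_3^2$ divides $Y^2$, and hence $Y$. This is impossible for a nonzero harmonic form.
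\end{proof}

Put $d(\ell)=\max\{1,\ell/k\}$, with the single exception that $d(3)=2$ when $k=2$. The function $d$ is nondecreasing and subadditive. For $\rho\ge1$, write $\|\cdot\|_\rho$ for the norm with weights $\rho^{d(\ell)}$; thus $\|\cdot\|_1$ is the unweighted norm. If $\rho>1$ and $\|f\|_\rho<\infty$, then the harmonic components of $f$ decay exponentially. So $f$ is real-analytic, and $\log\rho$ measures the width of a complex neighborhood of $S^2$ to which it extends.

The next lemma shows that this width grows linearly along the flow. Time-dependent weights of this kind were used by Foias and Temam~\cite{FT89}.

\begin{lemma}\label{lem:initial}
For every $\eta>0$ there is $t_0$ such that $\|f(t)\|_{\rho(t)}\le\eta$ for all $t\ge t_0$, where $\rho(t)=e^{\lambda(t-t_0)}$.
\end{lemma}

\begin{proof}
The quotient $(\Lambda_\ell-1)/\ell$ is strictly increasing, and $\Lambda_3-1>2(\Lambda_2-1)$. Since $d$ grows only linearly, there is $c_0>0$ such that
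\[
\Lambda_\ell-1-\lambda d(\ell)\ge c_0\Lambda_\ell\qquad(\ell>k).
\]
We may assume that $\eta<\min\{1/10,c_0/(12\Lambda_k)\}$. By Lemma~\ref{lem:mode}, we can choose $t_0$ so that $\rho(t)\|f(t)\|_1<\eta/2$ for $t\ge t_0$.

For $L\ge1$, use the bounded weights $w_\ell=\min\{\rho(t)^{d(\ell)},L\}$, to which Lemma~\ref{lem:algebra} applies. The degrees $\ell\le k$ contribute less than $\eta/2$ to $\|f\|_w$. Put
\[
H=\sum_{\ell>k}w_\ell\|\Pi_\ell f\|,\qquad J=\sum_{\ell>k}\Lambda_\ell w_\ell\|\Pi_\ell f\|\ge H.
\]
The function $H$ is locally Lipschitz, and $H(t_0)<\eta/2$. As long as $H\le\eta/2$, \eqref{eq:two} and Lemma~\ref{lem:algebra} give, almost everywhere,
\[
H'\le-c_0J+3\eta(J+\Lambda_k\eta)\le-\tfrac12c_0H+3\Lambda_k\eta^2.
\]
Hence $H\le\max\{H(t_0),6\Lambda_k\eta^2/c_0\}<\eta/2$ for all $t\ge t_0$. It remains to let $L\to\infty$.
\end{proof}

\subsection{Estimate of the iterates $f_m$}

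Set $(B,\ell_*)=(\sqrt{10},4)$ if $k=2$, and $(B,\ell_*)=(\Lambda_k,k)$ if $k\ge3$. Put $d_*=d(\ell_*)$. The sequence $\Lambda_\ell^{1/\ell}$ is strictly decreasing for $\ell\ge3$, because $(1+2/\ell)^\ell<\Lambda_\ell$ there. Also $\Lambda_2<\sqrt{10}$ and $\Lambda_3<10$. Therefore there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:cauchy}
\Lambda_{\ell_*}=B^{d_*},\qquad\Lambda_\ell\le\vartheta B^{d(\ell)}\quad(\ell\ne\ell_*).
\end{equation}
This is our Cauchy estimate: one application of $A$ is paid for by replacing $\rho$ with $\rho/B$.

\begin{lemma}\label{lem:iterate}
There are $\eta\in(0,1/30)$ and $C$, depending only on $k$, with the following property. Let $\rho_0\ge1$ and $\|f_0\|_{\rho_0}\le\eta$, and put $\rho_m=B^{-m}\rho_0$ and $M=\lfloor\log\rho_0/\log B\rfloor$. Then $f_m$ is defined for $0\le m\le M$, and
\begin{equation}\label{eq:iter}
\|f_m\|_{\rho_m}\le3\eta,\qquad\rho_m^{d_*}\|f_m\|_1^2\le C\eta^2\bigl(\vartheta^m+\rho_m^{-1}\bigr).
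\end{equation}
\end{lemma}

\begin{proof}
All constants below are independent of $\eta$. Suppose that the first estimate holds for the indices $j\le m$, where $m\le M$.

\step{Proof of the second estimate for $j\le m$.}
Since $d\ge1$, we have $\rho_j\|f_j\|_1^2\le9\eta^2/\rho_j$. This settles the case $k\ge3$, where $d_*=1$.

Let $k=2$, and put $z_j=\rho_j\sum_{\ell\le2}\|\Pi_\ell f_j\|$. By~\eqref{eq:two} and~\eqref{eq:cauchy}, $z_{j+1}\le\vartheta z_j+9\eta^2/\rho_j$. Hence $z_j\le\eta\vartheta^j+C\eta^2/\rho_j$. Since $d(\ell)\ge2$ for $\ell\ge3$,
\[
\rho_j\|f_j\|_1\le z_j+3\eta/\rho_j\le C\eta\bigl(\vartheta^j+\rho_j^{-1}\bigr).
\]
Squaring gives the second estimate, because $d_*=2$.

\step{Proof of the first estimate for $m+1\le M$.}
As $\sup|f_m|<1$, the function $f_{m+1}$ is defined. Put $X_j=\rho_j^{d_*}\Pi_{\ell_*}f_j$ and $y_j=\|f_j\|_{\rho_j}-\|X_j\|$. By~\eqref{eq:two}, \eqref{eq:cauchy} and Lemma~\ref{lem:algebra},
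\begin{equation}\label{eq:X}
X_{j+1}=X_j-\rho_j^{d_*}\Pi_{\ell_*}N(f_j),\qquad y_{j+1}\le\vartheta(y_j+9\eta^2)\qquad(j\le m).
\end{equation}
The increments of $X_j$ are bounded by the second estimate, and their norms sum to at most $C\eta^2$. Choose $\eta$ so small that $C\eta\le1$ and $\vartheta(1+9\eta)\le1$. Then $\|X_{m+1}\|\le2\eta$ and $y_{m+1}\le\eta$, which closes the induction.
\end{proof}

\begin{proposition}\label{prop:flow}
There are $t_0$, $c>0$ and an integer $j\ge1$ such that the following holds for all large $t$, with $M=M(t)=\lfloor\lambda(t-t_0)/\log B\rfloor$. The tensors $\Ric^mg(t)$, $0\le m\le M$, are metrics, and
\[
\|f_{M-i}\|_{B^i}\le\tfrac1{10}\quad(0\le i\le M),\qquad\|f_{M-j}\|_1\ge c.
\]
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:iterate} and $t_0$ from Lemma~\ref{lem:initial}. Put $\tau=e^{-\lambda t_0}$ and $\rho_0=\tau e^{\lambda t}$. Since $B^i\le\rho_{M-i}<B^{i+1}$, only the lower bound remains to be proved.

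Fix $m$ and let $t\to\infty$. By Lemma~\ref{lem:mode} and~\eqref{eq:two}, $\rho_0f_m\to\tau\Lambda_k^mY$ in $C^\infty$. If $k\ge3$, then $X_m\to\tau Y$, and we put $X_\infty=\tau Y$. If $k=2$, then
\[
X_0\to\tau^2\Pi_4(Y^2),\qquad\rho_m^2N(f_m)\to\tfrac12\left(\tfrac9{10}\right)^m\tau^2Y^2.
\]
By~\eqref{eq:X},
\[
X_m\to\Bigl(-4+5\left(\tfrac9{10}\right)^m\Bigr)\tau^2\Pi_4(Y^2),
\]
and we put $X_\infty=-4\tau^2\Pi_4(Y^2)$. In both cases $X_\infty\ne0$.

By~\eqref{eq:iter} and~\eqref{eq:X}, $\|X_{M-j}-X_m\|\le C(\vartheta^m+B^{-j})$ for $m\le M-j$. Letting first $t$ and then $m$ tend to infinity, we obtain
\[
\limsup_{t\to\infty}\|X_{M-j}-X_\infty\|\le CB^{-j}.
\]
Choose $j$ with $CB^{-j}<\|X_\infty\|/2$. Then $\|f_{M-j}\|_1\ge\frac12B^{-(j+1)d_*}\|X_\infty\|$ for large $t$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
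The metrics $G_a$ of Section~\ref{sec:rot} satisfy (ii), so they have infinite index. Conversely, let $g$ be a non-round normalized metric with $r(g)=\infty$. By Proposition~\ref{prop:sym}, its iterates are rotationally symmetric in a common coordinate. By Proposition~\ref{prop:rot}, the profile of $g$ is $\Phi_a$, where $a$ is the rate of the sequence of iterates. This proves (i).

If $a>0$, then $G_a$ is not round, since a round metric has rate zero. A non-round metric on $S^2$ has at most one circle group of isometries, so its profile is an isometry invariant up to $s\mapsto-s$. The rate is therefore an isometry invariant, and the $G_a$ are pairwise non-isometric.

The first assertion of (iii) is Proposition~\ref{prop:nonanalytic}. By Bando's theorem~\cite{Ban87}, a smooth Ricci flow on a closed manifold is real-analytic in normal coordinates at every positive time. Isothermal coordinates are harmonic functions, so they are then real-analytic as well. This gives the second assertion.
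\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Lemma~\ref{lem:mode} provides $k$ and $Y$. The main term in the theorem is $\lambda t/\log B=M(t)+O(1)$, and Proposition~\ref{prop:flow} gives $r(g(t))\ge M(t)+1$.

Suppose that the upper bound fails. Then there are $t_n\to\infty$ with $r(g(t_n))-M(t_n)\to\infty$, infinite values being allowed. For $\rho>1$, bounded sets for $\|\cdot\|_\rho$ are relatively compact in $C^\infty$. By Proposition~\ref{prop:flow}, we may assume that $f_{M(t_n)-i}\to F_i$ in $C^\infty$ for every $i\ge1$. The normalized metrics $\nu_i=(1+F_i)g_\circ$ satisfy
\[
\Ric\nu_{i+1}=\nu_i,\qquad\|F_i\|_{B^i}\le\tfrac1{10},\qquad F_j\ne0.
\]
In particular, $\nu_j$ is real-analytic. It has infinite index by Lemma~\ref{lem:closed}(ii), so it is round by Theorem~\ref{thm:main}. Since $\Ric$ is injective on normalized metrics and fixes $\nu_j$, we have $F_i=F_j$ for all $i\ge j$. But $\|F_i\|_1\le B^{-i}$, which forces $F_j=0$, a contradiction.
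\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Proposition~\ref{prop:high}, the forms $\omega_{y_m}$ are smooth K\"ahler forms, and $\omega_{y_{m+1}}$ is the Ricci form of $\omega_{y_m}$. So $\omega_{y_0}$ has infinite index. If some iterate were Einstein, the sequence $(y_m)$ would be eventually constant. This contradicts $0<\max y_m^{n-1}y_m'\to0$.
\end{proof}

\section*{Declaration of AI usage}
This manuscript was written by an AI system. None of its proofs relies on machine computation.

\begin{thebibliography}{99}\small
\bibitem{AN67} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967).
\bibitem{Ban87} S. Bando, Real analyticity of solutions of Hamilton's equation, Math. Z. 195 (1987).
\bibitem{Bec93} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, Ann. of Math. 138 (1993).
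\bibitem{BM91} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).
\bibitem{BPRZ21} T. Buttsworth, A. Pulemotov, Y. A. Rubinstein and W. Ziller, On the Ricci iteration for homogeneous metrics on spheres and projective spaces, Transform. Groups 26 (2021), arXiv:1811.01724.
\bibitem{Cal82} E. Calabi, Extremal K\"ahler metrics, in: Seminar on Differential Geometry, Princeton Univ. Press, 1982.
\bibitem{CL92} E. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992).
\bibitem{Cho91} B. Chow, The Ricci flow on the 2-sphere, J. Differential Geom. 33 (1991).
\bibitem{DR19} T. Darvas and Y. A. Rubinstein, Convergence of the K\"ahler--Ricci iteration, Anal. PDE 12 (2019), arXiv:1705.06253.
\bibitem{DHS12} P. Daskalopoulos, R. Hamilton and N. Sesum, Classification of ancient compact solutions to the Ricci flow on surfaces, J. Differential Geom. 91 (2012).
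\bibitem{Eym64} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, Bull. Soc. Math. France 92 (1964).
\bibitem{FT89} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, J. Funct. Anal. 87 (1989).
\bibitem{Ham88} R. S. Hamilton, The Ricci flow on surfaces, Contemp. Math. 71 (1988).
\bibitem{Her70} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris 270 (1970).
\bibitem{Kel09} J. Keller, Ricci iterations on K\"ahler classes, J. Inst. Math. Jussieu 8 (2009).
\bibitem{LM26} Y. Liu and J. Mao, Infinite log-concavity of the Taylor coefficients of the Riemann xi-function, arXiv:2610.04972.
\bibitem{Nad95} A. M. Nadel, On the absence of periodic points for the Ricci curvature operator acting on the space of K\"ahler metrics, in: Modern Methods in Complex Analysis, Princeton Univ. Press, 1995, 277--281.
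\bibitem{PR19} A. Pulemotov and Y. A. Rubinstein, Ricci iteration on homogeneous spaces, Trans. Amer. Math. Soc. 371 (2019), arXiv:1606.05064.
\bibitem{Rub08} Y. A. Rubinstein, Some discretizations of geometric evolution equations and the Ricci iteration on the space of K\"ahler metrics, Adv. Math. 218 (2008), arXiv:0709.0990.
\end{thebibliography}

\end{document}
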